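\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\tf}{\tilde f}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\rho_{erg}}
\newcommand{\ud}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title{Hyperbolic isometries of the fine curve graph\\ without forcing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

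\begin{document}

\maketitle

\begin{abstract}
Guih\'eneuf and Militon showed that three properties of an isotopically trivial homeomorphism of a closed hyperbolic surface coincide:
\begin{itemize}
\item being a hyperbolic isometry of the fine curve graph;
\item having a pseudo-Anosov class relative to some finite invariant set;
\item having an ergodic rotation set with nonempty interior.
\end{itemize}
We give a simpler proof. It replaces the forcing theory of Le Calvez and Tal with a short argument based on Franks' lemma on chains of free discs.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:intro}

Throughout, $S$ is a closed orientable surface of genus at least $2$, and $\Homeo_0(S)$ is the group of its homeomorphisms that are isotopic to the identity. Bowden, Hensel and Webb \cite{BHW} studied this group through its action on the following graph, which they showed to be connected and Gromov hyperbolic.

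\begin{definition}
The \emph{fine curve graph} $C^\dagger(S)$ has one vertex for each essential (that is, non contractible) simple closed curve of $S$. Two curves are adjacent when they are disjoint.
\end{definition}

A homeomorphism $f$ \emph{acts hyperbolically} on $C^\dagger(S)$ if the number
\[|f|=\lim_{n\to+\infty}\frac1n\, d_{C^\dagger}\big(c,f^n(c)\big),\]
which does not depend on the vertex $c$, is positive. On the torus, Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW} proved that this happens exactly when the rotation set has nonempty interior. In higher genus the relevant invariant is the set $\re(f)\subset H_1(S,\R)$ of rotation vectors of ergodic measures, recalled in Section~\ref{Sec:tracking}. We write $\wedge$ for the intersection form on $H_1(S,\R)$.

\begin{thm}[Guih\'eneuf and Militon \cite{GM}]\label{main}
For $f\in\Homeo_0(S)$, these four conditions are equivalent.
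\begin{enumerate}
\item The set $\re(f)$ lies neither in a hyperplane, nor in the union of two nonzero rational subspaces that are orthogonal for $\wedge$.
\item The interior of $\re(f)$ in $H_1(S,\R)$ is nonempty.
\item For some finite $f$-invariant set $P$, the map $f$ is isotopic relative to $P$ to a homeomorphism that is pseudo-Anosov relative to $P$.
\item $|f|>0$.
\end{enumerate}
\end{thm}

The main difficulty is to produce the periodic orbits of condition \textit{3}. The proof in \cite{GM} takes them from three deep results: Lellouch's Th\'eor\`eme~C \cite{Lel}, and Theorems~E and~F of \cite{GMhom}. All three rest on the forcing theory of Le Calvez and Tal \cite{LT1,LT2}, and hence on maximal isotopies and transverse foliations. So does the later and more precise theory of Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}.

We prove Theorem~\ref{main} without any of these. The periodic orbits are built from scratch in Section~\ref{Sec:closing}, by the following idea. Suppose that orbits travel with positive speed along a geodesic that makes a loop around a deck transformation $T$. If no periodic orbit follows $T$, then other orbits skip this loop, and they are faster by a definite amount. Speeds are bounded, so this cannot go on forever.

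The rest of the proof also becomes lighter. We need no structure theorem for $\re(f)$ (and obtain none), and a single estimate for actions on trees treats separating and nonseparating curves together. Apart from standard ergodic theory and hyperbolic geometry, we quote Franks' lemma, Nielsen--Thurston theory with Handel's shadowing theorem, and the known implication $\textit{3}\Rightarrow\textit{4}$.

Several ingredients are borrowed. Tracking geodesics come from \cite{Les,GGL}, and the conclusion of our Proposition~\ref{Prop:closing} is a qualitative form of what \cite{GGL} obtains by forcing; what we contribute is the proof. Exchanging the ends of two crossing geodesics is an idea of \cite{GMhom}, and skipping a loop imitates an operation of \cite{LT1}. Franks' lemma has been applied in the annulus to discs that stay apart for many iterates, for instance in \cite{PP}. Lemma~\ref{Lem:pA} follows the tradition of \cite{Kra,LM,Pol,AJ}. Proposition~\ref{Prop:tree} extends the cyclic cover estimates of \cite{BHMMW,GM}, and the rational approximation that follows it is taken from \cite{GM}. Section~\ref{Sec:last} uses the method of \cite{MZ}, as \cite{GM} does.

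\subsection*{Plan of the proof}

We use an auxiliary condition, in which tracking geodesics are the geodesics followed by typical orbits of ergodic measures (Section~\ref{Sec:tracking}).
\begin{itemize}
\item[$(*)$] The set $\re(f)$ is not contained in a hyperplane, and every simple closed geodesic of $S$ is crossed by a tracking geodesic.
\end{itemize}
The implications are arranged as follows.
\begin{center}
\begin{tikzpicture}[>=stealth]
\node[draw,circle] (1) at (0,1.5) {\textit{1}};
\node[draw,circle] (2) at (5,1.5) {\textit{2}};
\node[draw,circle] (s) at (0,0) {$*$};
\node[draw,circle] (3) at (5,0) {\textit{3}};
\node[draw,circle] (4) at (2.5,-1.2) {\textit{4}};
\draw[->] (2) to node[above]{\S\ref{Sec:intro}} (1);
\draw[->] (1) to node[left]{\S\ref{Sec:tracking}} (s);
\draw[->] (s) to node[above]{\S\ref{Sec:closing}, \S\ref{Sec:pA}} (3);
\draw[->] (3) to node[right]{\S\ref{Sec:last}} (2);
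\draw[->] (3) to node[below right]{\S\ref{Sec:intro}} (4);
\draw[->] (4) to node[below left]{\S\ref{Sec:tree}} (s);
\end{tikzpicture}
\end{center}

Two nonzero orthogonal subspaces are both proper, so \textit{2} implies \textit{1}.

That \textit{3} implies \textit{4} was observed in \cite{BHW}. By Lemma~4.2 there, $|f|$ is at least the translation length of $f$ on the curve graph of $S\setminus P$. This length is positive for a pseudo-Anosov class \cite[Proposition~4.6]{MM}.

The remaining arrows are Lemma~\ref{Lem:homology} and Propositions~\ref{Prop:pA}, \ref{Prop:slow} and~\ref{Prop:interior}.

\section{Some facts about tracking geodesics}\label{Sec:tracking}

Write $S=\D/\Gamma$, where $\D$ is the Poincar\'e disc, with hyperbolic distance $d$ and projection $\pi:\D\to S$. An element $T\neq\Id$ of $\Gamma$ has a repelling fixed point $T^-$ and an attracting one $T^+$ in $\partial\D$. We identify an oriented geodesic of $\D$ with the pair $(\alpha,\omega)$ of its ends. Two geodesics \emph{cross} if they meet transversally. A geodesic of $\D$ crosses a closed geodesic of $S$ if it crosses one of its lifts.

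For a sequence $(g_k)$ in $\Gamma$ and $\xi,\eta\in\partial\D$, we write $g_k:\xi\rightsquigarrow\eta$ if $g_k^{-1}(0)\to\xi$ and $g_k(0)\to\eta$. In this case $g_k\to\eta$ uniformly on compact subsets of $\overline\D\setminus\{\xi\}$. If moreover $\xi\ne\eta$, then $(g_k^-,g_k^+)\to(\xi,\eta)$.

Fix $f\in\Homeo_0(S)$. Let $\tf$ be its unique lift that commutes with $\Gamma$, and choose $M>0$ with $d(z,\tf(z))\le M$ for all $z$. A path of unit hyperbolic speed has Euclidean speed at most $1-|z|$ at $z$, so
\begin{equation}\label{Eq:step}
|z-w|\le \big(e^{d(z,w)}-1\big)(1-|z|)\qquad (z,w\in\D).
\end{equation}
In particular $\tf$ extends by the identity to $\partial\D$.

Integrating closed $1$-forms gives a Lipschitz map $\Theta:\D\to H_1(S,\R)$ with $\Theta(Tz)=\Theta(z)+[T]$ for $T\in\Gamma$. The function $\Theta\circ\tf-\Theta$ descends to $S$. Its integral with respect to an ergodic $f$-invariant probability measure $\mu$ is the \emph{rotation vector} $\rho(\mu)$, and $\re(f)$ is the bounded set formed by these vectors. It contains $0$, because $\tf$ has a fixed point: otherwise the direction from $z$ to $\tf(z)$ would define a nonvanishing vector field on $S$. Hence it does not matter whether the hyperplanes in \textit{1} and $(*)$ are linear or affine.

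Let $\mu$ be ergodic, and write $z_n=\tf^n(z)$. By Kingman's theorem there is a constant $\vartheta=\vartheta(\mu)\ge0$ such that, for every lift $z$ of $\mu$-almost every point, $d(z,z_n)/|n|\to\vartheta$ as $n\to\pm\infty$. If $\vartheta=0$, then $\rho(\mu)=0$. The other case is described in \cite{GGL}; we include a proof of what we need.

\begin{lemma}\label{Lem:tracking}
Suppose that $\vartheta>0$. For every lift $z$ of $\mu$-almost every point, there is a unit speed geodesic $\gamma=(\alpha,\omega)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item As $n\to+\infty$, both $|z_{-n}-\alpha|$ and $|z_n-\omega|$ equal $e^{-\vartheta n+o(n)}$.
\item As $n,t\to\pm\infty$, we have $d(z_n,\gamma(\vartheta n))=o(|n|)$ and $\Theta(\gamma(t))/t\to\rho(\mu)/\vartheta$.
\item There are sequences $a_k:\alpha\rightsquigarrow\omega$ and $b_k:\omega\rightsquigarrow\alpha$ in $\Gamma$ such that $a_k\alpha\to\alpha$ and $b_k\omega\to\omega$.
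\end{enumerate}
\end{lemma}

A geodesic $\gamma$ that satisfies (i)--(iii) for some $z$ is called a \emph{tracking geodesic} (of $\mu$). The set of tracking geodesics is $\Gamma$-invariant.

\begin{proof}
We have $1-|z_n|=e^{-\vartheta|n|+o(|n|)}$, and $|z_{n+1}-z_n|\le e^M(1-|z_n|)$ by \eqref{Eq:step}. Summing gives points $\alpha,\omega\in\partial\D$ that satisfy (i).

To see that $\alpha\ne\omega$, consider the Busemann functions $B_\xi(w)=\log\frac{1-|w|^2}{|w-\xi|^2}$. The quantity $B_{\omega(z)}(z_1)-B_{\omega(z)}(z)$ is a bounded measurable function of $\pi(z)$. By Birkhoff's theorem, $B_\omega(z_n)/n$ has the same limit at $-\infty$ as at $+\infty$, where the limit is $\vartheta$ by (i). Thus $B_\omega(z_{-n})\to-\infty$ as $n\to+\infty$, whereas $B_\alpha(z_{-n})\to+\infty$ by (i).

The first half of (ii) follows from (i) and the formula
\[\sinh^2\frac{d(w,w')}2=\frac{|w-w'|^2}{(1-|w|^2)(1-|w'|^2)}.\]
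The second half follows from the first and Birkhoff's theorem.

For (iii), fix a bounded Borel fundamental domain $D$; we may assume that $z\in D$. Apply Poincar\'e recurrence to the measurable map that sends a point of $S$ to the pair $(\alpha,\omega)$ of its lift in $D$. Almost surely we get $n_k\to+\infty$ and $b_k\in\Gamma$ with $b_kz_{n_k}\in D$ and $b_k(\alpha,\omega)\to(\alpha,\omega)$. Then $b_k^{-1}(0)\to\omega$, so along a subsequence $b_k:\omega\rightsquigarrow\eta$, with $\eta=\lim b_k\alpha=\alpha$. Negative times give $(a_k)$.
\end{proof}

\begin{lemma}\label{Lem:homology}
If $\re(f)$ is not contained in a hyperplane, then there are two tracking geodesics that cross. Moreover, condition \textit{1} implies $(*)$.
\end{lemma}

\begin{proof}
Suppose that no two tracking geodesics cross, and let $\gamma,\gamma'$ be tracking geodesics of $\mu,\mu'$. If $\pi(\gamma)$ meets $\pi(\gamma')$, then $\gamma$ is a translate of $\gamma'$ up to parametrization, so $\rho(\mu)$ and $\rho(\mu')$ are collinear by (ii). Otherwise, close up each of the disjoint paths $\pi\gamma|_{[0,t]}$ and $\pi\gamma'|_{[0,t]}$ with two geodesic arcs of bounded length in general position. The resulting loops have $O(t)$ crossings. By (ii), their algebraic intersection number is
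\[t^2\,\frac{\rho(\mu)\wedge\rho(\mu')}{\vartheta(\mu)\vartheta(\mu')}+o(t^2).\]
In both cases $\rho(\mu)\wedge\rho(\mu')=0$. So $\re(f)$ spans an isotropic subspace, which is proper.

Now suppose that no tracking geodesic crosses the simple closed geodesic $c$. Each tracking geodesic then lies in the closure of a component of $\D\setminus\pi^{-1}(c)$, on which the stabilizer of this component acts cocompactly. By (ii), each $\rho(\mu)$ lies in the image of the homology of a component of $S\setminus c$. If $c$ is nonseparating, this image is the hyperplane $[c]^\perp$. If $c$ separates, the two images are nonzero, rational and orthogonal. Either way \textit{1} fails.
\end{proof}

\section{Crossing geodesics are limits of periodic ones}\label{Sec:closing}

\begin{definition}
An element $T\in\Gamma\setminus\{\Id\}$ is \emph{realized} if $\tf^q(z)=Tz$ for some $z\in\D$ and $q\ge1$. If in addition $T$ is \emph{primitive} (not a proper power), its axis $(T^-,T^+)$ is called a \emph{periodic geodesic}.
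\end{definition}

The set of periodic geodesics is $\Gamma$-invariant. Each of them is a tracking geodesic of the measure carried by a periodic orbit. This section proves a partial converse.

\begin{proposition}\label{Prop:closing}
If two tracking geodesics cross, then each of them is a limit of periodic geodesics.
\end{proposition}

Our fixed point theorem is the following one. A set $U$ is \emph{free} for $h$ if $h(U)\cap U=\emptyset$.

\begin{lemma}[Franks {\cite[Proposition~1.3]{Fra}}]\label{Lem:Franks}
Let $h$ be an orientation preserving homeomorphism of the plane, and let $(U_i)_{i\in\Z/m\Z}$, $m\ge1$, be pairwise disjoint open discs that are free for $h$. If, for each $i$, some positive iterate of $U_i$ meets $U_{i+1}$, then $h$ has a fixed point.
\end{lemma}

For a point or a closed arc $J\subset\partial\D$, let $N(J,r)$ be the set of points of $\D$ at Euclidean distance less than $r$ from $J$. It is an open disc when $r$ is small, and \eqref{Eq:step} gives
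\begin{equation}\label{Eq:nbhd}
\tf^j\big(N(J,r)\big)\subset N\big(J,e^{Mj}r\big)\qquad(j\ge0).
\end{equation}
A subset of $\D$ is \emph{attached} to $\xi\in\partial\D$ if it contains $N(\xi,r)$ for some $r>0$. This property is preserved by $\tf^{\pm1}$. The Jordan curve theorem gives:
\begin{itemize}
\item[(J)] if $(\xi,\xi')$ crosses $(\eta,\eta')$, then a connected open set attached to $\xi$ and $\xi'$ meets every connected open set attached to $\eta$ and $\eta'$.
\end{itemize}

\begin{definition}
The \emph{speed} $v(\alpha,\omega)$ of a geodesic is the supremum of $0$ and of the numbers $u>0$ such that
\[\tf^n\big(N(\alpha,e^{-un})\big)\cap N(\omega,e^{-un})\ne\emptyset\quad\text{for infinitely many } n\ge1.\]
\end{definition}

By \eqref{Eq:nbhd} we have $v\le M$. Multiplying the radii by a constant does not change $v$. As each element of $\Gamma$ is Lipschitz on $\overline\D$ for the Euclidean metric, $v$ is $\Gamma$-invariant.

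\begin{lemma}[Exchange]\label{Lem:exchange}
If two tracking geodesics $(\alpha_1,\omega_1)$ and $(\alpha_2,\omega_2)$ cross, then $v(\alpha_1,\omega_2)>0$ or $v(\alpha_2,\omega_1)>0$.
\end{lemma}

\begin{proof}
Take $u>0$ smaller than half of both constants $\vartheta$, and put $H_i=N(\alpha_i,e^{-un})$ and $K_i=N(\omega_i,e^{-un})$. For all large $n$, Lemma~\ref{Lem:tracking}(i), at the times $-\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, shows that $\tf^n(H_i)$ meets $K_i$. By (J), the connected sets $\tf^n(H_1)\cup K_1$ and $\tf^n(H_2)\cup K_2$ meet. Since $H_1\cap H_2=K_1\cap K_2=\emptyset$, either $\tf^n(H_1)$ meets $K_2$, or $\tf^n(H_2)$ meets $K_1$. One of the two happens for infinitely many $n$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}[Shortcut]\label{Lem:shortcut}
Suppose that $T\in\Gamma\setminus\{\Id\}$ is not realized. Order a component of $\partial\D\setminus\{T^-,T^+\}$ from $T^-$ to $T^+$, and let $\alpha,\omega$ be points of this component with $\alpha<T\alpha<\omega$. Then
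\[v(T\alpha,\omega)\ge v(\alpha,\omega)+\frac{v(\alpha,\omega)^2}{2M}.\]
\end{lemma}

\begin{proof}
We may assume that $v(\alpha,\omega)>0$. Fix $0<u<v(\alpha,\omega)$, and put
\[r=e^{-un},\qquad H=N(\alpha,r),\qquad K=N(\omega,r),\qquad A=\tf^n(H),\]
where $n$ is a large integer for which $A$ meets $K$. Set
\[q=\Big\lceil \frac{un}{2M}\Big\rceil,\qquad h=T^{-1}\tf^{q},\qquad h_1=T^{-1}\tf^{q+1}.\]
The maps $h$ and $h_1$ commute with $T$ and $\tf$, and have no fixed point in $\D$.

We first find free discs. Let $k\ge2$ be the integer with $T^{k-1}\alpha<\omega\le T^k\alpha$, and let $J=[T^{-k}\omega,\alpha]$. As $T^{-1}\alpha<T^{-k}\omega$, the arcs $T^iJ$ are pairwise disjoint. Put $U=N(J,Cr)$, where $C\ge1$ is a Lipschitz constant for $T^{-k}$. Then
\[H\subset U\qquad\text{and}\qquad K\subset T^kU.\]
We have $e^{M(q+1)}r\to0$ as $n\to\infty$. So for large $n$, by \eqref{Eq:nbhd}, the discs $U,TU,\dots,T^kU$ are pairwise disjoint and free for both $h$ and $h_1$. In particular $A$ and $K$ are free for $h$. By Lemma~\ref{Lem:Franks} with $m=1$, the iterates of $A$ under $h$ are pairwise disjoint.

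We claim that $h^{-1}(A)$ meets $K$. Suppose not. Let us show by induction that $h^j(A)$ meets $K$ for all $j\ge0$; this holds for $j=0$. If it holds for $j$, then the set $h^j(A)\cup K$ is connected and attached to $T^{-j}\alpha$ and $\omega$. The set $h^{-1}(A)\cup h^{-1}(K)$ is connected and attached to $T\alpha$ and $T\omega$. Since
\[T^{-j}\alpha<T\alpha<\omega<T\omega,\]
these two sets meet by (J). But $h^j(A)\cap h^{-1}(A)$, $K\cap h^{-1}(K)$ and $K\cap h^{-1}(A)$ are empty. So $h^j(A)$ meets $h^{-1}(K)$, which completes the induction.

Now take $j=n$. Since $h^n(A)=h_1^n(H)$, we find that $h_1^n(U)$ meets $T^kU$. Moreover $h_1(T^iU)$ meets $T^{i-1}U$ for each $i$, as both are attached to $T^{i-1}\alpha$. Lemma~\ref{Lem:Franks}, applied to the cycle $U,T^kU,T^{k-1}U,\dots,TU$, gives a fixed point of $h_1$. This contradiction proves the claim.

The claim says that $\tf^{n-q}(TH)$ meets $K$. Here $TH\subset N(T\alpha,C'r)$ for a constant $C'$, and $n-q\to\infty$ because $u\le M$. Also $r\le e^{-u'(n-q)}$, where
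\[u'=\frac{u}{1-u/(2M)}\ge u+\frac{u^2}{2M}.\]
Hence $v(T\alpha,\omega)\ge u'$, and we let $u$ tend to $v(\alpha,\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:closing}]
Denote the two geodesics by $(\alpha_1,\omega_1)$ and $(\alpha_2,\omega_2)$. By Lemma~\ref{Lem:exchange} and symmetry, we may assume that $v(\alpha_1,\omega_2)>0$. It is enough to show that $(\alpha_1,\omega_2)$ is a limit of periodic geodesics. Indeed, by Lemma~\ref{Lem:tracking}(iii), its $\Gamma$-orbit accumulates on both $(\alpha_1,\omega_1)$ and $(\alpha_2,\omega_2)$.

Let $I\ni\alpha_1$ and $I'\ni\omega_2$ be disjoint open arcs of $\partial\D$. We look for a periodic geodesic in $I\times I'$. Put
\[X=(\Gamma\alpha_1\cap I)\times(\Gamma\omega_2\cap I'),\qquad s=\sup_X v\in(0,M],\]
and choose $(\alpha,\omega)\in X$ with
\begin{equation}\label{Eq:almostmax}
v(\alpha,\omega)+\frac{v(\alpha,\omega)^2}{2M}>s.
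\end{equation}
Composing the sequences of Lemma~\ref{Lem:tracking}(iii) on the right with fixed elements of $\Gamma$, we obtain $a_k:\alpha\rightsquigarrow\omega_1$ and $b_k:\omega\rightsquigarrow\alpha_2$ such that
\[a_k(\alpha,\omega)\to(\alpha_1,\omega_1),\qquad b_k(\alpha,\omega)\to(\alpha_2,\omega_2).\]
Since $\omega_1\ne\alpha_2$, we have $b_k^{-1}a_k:\alpha\rightsquigarrow\omega$. For large $k$, the element $T=b_k^{-1}a_k$ therefore has three properties:
\begin{enumerate}[label=(\alph*)]
\item $(T^-,T^+)\in I\times I'$;
\item $(\alpha,\omega)$ crosses $(T\alpha,T\omega)$, since $b_k(\alpha,\omega)$ crosses $a_k(\alpha,\omega)$;
\item $v(T\alpha,\omega)=v(a_k\alpha,b_k\omega)\le s$, since $(a_k\alpha,b_k\omega)\in X$.
\end{enumerate}
By (b), the points $\alpha$ and $\omega$ lie in the same component of $\partial\D\setminus\{T^-,T^+\}$. Order it from $T^-$ to $T^+$. Then (a) gives $\alpha<\omega$, and (b) gives $\alpha<T\alpha<\omega$.

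Write $T=R^m$ with $R$ primitive and $m\ge1$. If $R$ were not realized, we could apply Lemma~\ref{Lem:shortcut} to $R$ and $(R^i\alpha,\omega)$ for $i=0,\dots,m-1$. With \eqref{Eq:almostmax} this would give $v(T\alpha,\omega)>s$, contrary to (c). So the axis of $R$ is a periodic geodesic, and it lies in $I\times I'$ by (a).
\end{proof}

\section{Homeomorphisms that cross every curve are pseudo-Anosov}\label{Sec:pA}

We use the Nielsen--Thurston classification in the following form \cite{FLP}. If $P$ is a finite $f$-invariant set, then $f$ is isotopic relative to $P$ to a homeomorphism $\phi$ which is pseudo-Anosov relative to $P$, or has finite order, or permutes a nonempty finite family of disjoint simple closed curves in $S\setminus P$. In the last case, each curve is essential in $S$ or bounds a disc containing at least two points of $P$.

\begin{lemma}\label{Lem:pA}
Suppose that there are finitely many periodic geodesics such that every simple closed geodesic of $S$ is crossed by one of them. Then \textit{3} holds.
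\end{lemma}

\begin{proof}
We may assume that their projections to $S$ are distinct. For each of them, choose a periodic orbit that realizes the corresponding primitive element, and let $P$ be the union of these orbits. For $z\in\pi^{-1}(P)$, let $q_z$ be the period of $\pi(z)$, and define $T_z\in\Gamma$ by $\tf^{q_z}(z)=T_zz$. Each $T_z$ is primitive, and its conjugacy class determines the orbit of $\pi(z)$.

Let $\phi$ be as above. Its lift $\tphi$ that commutes with $\Gamma$ agrees with $\tf$ on $\pi^{-1}(P)$. So the $\tphi$-orbit of $z\in\pi^{-1}(P)$ runs from $T_z^-$ to $T_z^+$. In particular $\phi$ does not have finite order, since $\phi^m=\Id$ would imply $\tphi^m=\Id$.

Suppose that $\phi^m(c)=c$ for some $m\ge1$ and some simple closed curve $c\subset S\setminus P$ that is essential in $S$. As $\tphi$ is the identity on $\partial\D$, the map $\tphi^m$ preserves each lift of $c$ and each of its two sides. But by hypothesis some lift of $c$ separates $T_z^-$ from $T_z^+$ for some $z$, a contradiction.

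Suppose finally that a curve of the invariant family bounds a disc $\Delta$. The images of $\Delta$ under the powers of $\phi$ are pairwise disjoint or equal. Let $p$ be the period of $\Delta$, let $\tilde\Delta$ be a lift of $\Delta$, and define $R\in\Gamma$ by $\tphi^p(\tilde\Delta)=R\tilde\Delta$. For $z\in\tilde\Delta\cap\pi^{-1}(P)$, the integer $p$ divides $q_z$, and $T_z=R^{q_z/p}$. By primitivity, $q_z=p$ and $T_z=R$. So $P\cap\Delta$ lies in a single orbit, of period $p$, and such an orbit meets $\Delta$ only once. This is again a contradiction, so $\phi$ is pseudo-Anosov relative to $P$.
\end{proof}

\begin{proposition}\label{Prop:pA}
Condition $(*)$ implies \textit{3}.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:homology} and Proposition~\ref{Prop:closing}, there is at least one periodic geodesic. Consider the connected sets $Y\subset S$ that are finite unions of projections of periodic geodesics. To such a set, associate the subsurface $\Sigma_Y$ obtained from a regular neighbourhood of $Y$ by adding the complementary discs. Strictly increasing chains of isotopy classes of connected essential subsurfaces have bounded length, so we can choose $Y$ with $\Sigma_Y$ maximal up to isotopy. If $\Sigma_Y=S$, then every simple closed geodesic crosses a geodesic of $Y$, and Lemma~\ref{Lem:pA} applies.

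Otherwise, let $c$ be the simple closed geodesic homotopic to a boundary curve of $\Sigma_Y$. As $c$ can be homotoped off $\Sigma_Y$, a closed geodesic that crosses $c$ cannot be homotoped into $\Sigma_Y$; in particular the geodesics of $Y$ do not cross $c$. As $c$ can also be homotoped into $Y$, every geodesic that crosses $c$ crosses a geodesic of $Y$.

By $(*)$, some tracking geodesic $\gamma$ crosses $c$. It then crosses a periodic geodesic, so it is a limit of periodic geodesics by Proposition~\ref{Prop:closing}. Crossing is an open condition, so one of these crosses $c$. Adding its projection to $Y$ gives a connected set with a strictly larger subsurface, a contradiction.
\end{proof}

\section{Hyperbolic isometries cross every curve}\label{Sec:tree}

Let $\Gamma$ act by automorphisms on a simplicial tree $\Tr$ with edges of length $1$, and assume that some element $T\in\Gamma$ has unbounded orbits. Let $\psi:\D\to\Tr$ be continuous and equivariant. The functions
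\[\ell_n(\pi(z))=d_\Tr\big(\psi(z),\psi(\tf^n(z))\big)\]
are continuous on $S$ and satisfy $\ell_{n+m}\le\ell_n+\ell_m\circ f^n$. For an ergodic measure $\mu$, let $\lambda(\mu)$ be the $\mu$-almost sure limit of $\ell_n/n$. The semi-uniform subadditive ergodic theorem \cite[Theorem~1]{Sch} states that for any such sequence
\begin{equation}\label{Eq:semi}
\lim_{n\to+\infty}\frac1n\max_S\ell_n=\sup_\mu\lambda(\mu).
\end{equation}

\begin{proposition}\label{Prop:tree}
We have $|f|\le 6\sup_\mu\lambda(\mu)$.
\end{proposition}

\begin{proof}
We begin with a remark. Let $Z\subset S$ be a compact set that meets every loop in the free homotopy class of $T$. Then every neighbourhood $V$ of $Z$ contains an essential simple closed curve. Indeed, take a compact subsurface $W$ with $Z\subset W\subset V$. If $W$ contains no such curve, all its boundary curves bound discs. The complement of these discs is connected, misses $\partial W$, and contains essential simple closed curves, so it misses $W$. But it contains a loop of each free homotopy class, a contradiction.

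Let $\delta:\Tr\to[0,1/2]$ be the distance to the set of vertices. For any continuous equivariant map $\psi':\D\to\Tr$, the function $\delta\circ\psi'$ descends to $S$. It takes both values $0$ and $1/2$ on each loop in the class of $T$, because a $T$-invariant lift of the loop has a connected and unbounded image in $\Tr$. By the remark, each of the sets $\{\delta\circ\psi'<1/6\}$ and $\{\delta\circ\psi'>1/3\}$ contains an essential simple closed curve.

Fix $n$, and let $m\ge2$ be an even integer with $6\max\ell_n\le m\le6\max\ell_n+2$. For $0\le i\le m$, let $\psi_i(z)$ be the point at proportion $i/m$ of the segment from $\psi(z)$ to $\psi(\tf^n(z))$. The maps $\psi_i$ are continuous and equivariant, and $d_\Tr(\psi_i,\psi_{i+1})\le1/6$. Define subsets of $S$ by
\[V_i=\{\delta\circ\psi_i<1/6\}\ \text{ for even }i,\qquad V_i=\{\delta\circ\psi_i>1/3\}\ \text{ for odd }i.\]
Consecutive sets are disjoint, $V_0$ does not depend on $n$, and $V_m=f^{-n}(V_0)$. Choose essential simple closed curves $c_i\subset V_i$, with $c_0$ independent of $n$ and $c_m=f^{-n}(c_0)$. They form a path in $C^\dagger(S)$, so
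\[d_{C^\dagger}\big(c_0,f^{n}(c_0)\big)\le 6\max\ell_n+2.\]
We conclude with \eqref{Eq:semi}.
\end{proof}

\begin{proposition}\label{Prop:slow}
Condition \textit{4} implies $(*)$.
\end{proposition}

\begin{proof}
We show that $|f|=0$ if $(*)$ fails.

\emph{First case: $\re(f)$ lies in a hyperplane.} For $\varepsilon>0$, consider the classes $\eta\in H^1(S,\R)$ with $|\eta|\le\varepsilon$ on $\re(f)$. They form a symmetric convex neighbourhood of $0$ which contains a line, and so has infinite volume. By Minkowski's theorem it contains a nonzero integral class $\eta$. Let $\Gamma$ act on the tree $\R$ by the translations $\eta([T])$, and take $\psi=\eta\circ\Theta$. Then $\lambda(\mu)=|\eta(\rho(\mu))|\le\varepsilon$, so $|f|\le6\varepsilon$.

\emph{Second case: no tracking geodesic crosses the simple closed geodesic $c$.} Let $\Tr$ be the tree dual to $\pi^{-1}(c)$. An element whose axis crosses $c$ has unbounded orbits in $\Tr$. Let $\psi$ be the equivariant Lipschitz map that collapses each lift of a collar of $c$ onto an edge, and each remaining piece to a vertex. Every tracking geodesic has a bounded image under $\psi$. By Lemma~\ref{Lem:tracking}(ii), $\lambda(\mu)=0$ when $\vartheta(\mu)>0$, and the same is clear when $\vartheta(\mu)=0$. So $|f|=0$.
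\end{proof}

\section{Pseudo-Anosov homeomorphisms have big rotation sets}\label{Sec:last}

Suppose that $f$ is isotopic relative to $P$ to a homeomorphism $\phi$ that is pseudo-Anosov relative to $P$. Let $\tphi$ be the lift of $\phi$ that commutes with $\Gamma$. We recall two classical facts.

The first is that $\phi$ has a Markov partition whose transition graph $G$ is finite and strongly connected \cite[Expos\'es~9--10]{FLP}. Every point has an itinerary in $G$, and every infinite path is an itinerary. Choose a lift of each rectangle. Each edge of $G$ then determines a deck transformation, and we label the edge by its homology class. Up to a uniformly bounded error, $\Theta(\tphi^n(z))-\Theta(z)$ is the sum of the first $n$ labels of an itinerary of $\pi(z)$.

The second is Handel's global shadowing theorem.

\begin{theorem}[{\cite[Theorem~1]{Han}, \cite[Section~3]{Boy}}]\label{Thm:Handel}
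For every $z\in\D$ there is $w\in\D$ such that $\sup_n d\big(\tf^n(w),\tphi^n(z)\big)<\infty$.
\end{theorem}

Handel's statement concerns closed surfaces without marked points. The form above follows by applying it in a finite characteristic branched cover of $(S,P)$ that is ramified over every point of $P$, and projecting the orbits to $\D$.

\begin{proposition}\label{Prop:interior}
Condition \textit{3} implies \textit{2}.
\end{proposition}

\begin{proof}
Fix a vertex $o$ of $G$, and let $Q\subset H_1(S,\R)$ be the convex hull of the mean labels of the closed paths based at $o$. Any finite path becomes such a closed path after a bounded number of edges is added, so $\re(\phi)\subset\overline Q$. The map $\phi\in\Homeo_0(S)$ satisfies \textit{3}, hence \textit{4}, hence $(*)$ by Proposition~\ref{Prop:slow}. As $0\in\re(\phi)$, no affine hyperplane contains $Q$. So $Q$ has nonempty interior, and it remains to show that $Q\subset\re(f)$.

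Let $\rho\in Q$. Write $\rho=\sum_i t_i\sigma_i/n_i$, a finite convex combination in which $\sigma_i$ and $n_i$ are the total label and the length of a closed path based at $o$. Concatenate these paths in stages, so that after stage $m$ the $i$-th one has been used $\lfloor mt_i/n_i\rfloor$ times. At this stage the length is $m+O(1)$ and the total label is $m\rho+O(1)$. This infinite path gives a point $z$ for which $\Theta(\tphi^n(z))-n\rho$ is bounded for $n\ge0$.

By Theorem~\ref{Thm:Handel}, there is a point $w$ for which $\Theta(\tf^n(w))-n\rho$ is bounded for $n\geq0$. The Birkhoff sums of the continuous function $\Theta\circ\tf-\Theta-\rho$ are then uniformly bounded on the forward orbit of $\pi(w)$, hence on its closure. This closure carries an ergodic measure, whose rotation vector must be $\rho$.
\end{proof}

All the implications in the diagram of Section~\ref{Sec:intro} are now established, and Theorem~\ref{main} is proved.

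\end{document}
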